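\documentclass[11pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\EE}{\mathbf{E}^{(2)}}
\newcommand{\ph}{\varphi}

\begin{document}

\thispagestyle{empty}
\centerline{\Large\bf On Terwilliger's finiteness conjecture}
\medskip
\centerline{\Large\bf for graphs of large girth}

\vspace{10mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\footnotesize {\bf Abstract.} Terwilliger conjectured that every $(s,c,a,k)$--graph is finite (P.~Terwilliger, Distance-regular graphs and $(s,c,a,k)$--graphs, JCTB 34 (1983), 151--164). We prove this conjecture for all $s\ge 1000$, with no restriction on $c$, $a$, or $k$. This includes the case $c=2$, in which the conjecture was not known for any value of $s$. In the larger range $s\ge 60$ we prove it for all but finitely many triples $(s,c,a)$. The proofs consist of two incompatible bounds on the spectral radius of an infinite example.}

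\section{Introduction}
\label{s:intro}

Conditions on the numbers of short paths between nearby vertices can force a graph to be finite, much as positive Ricci curvature forces a manifold to be compact. Terwilliger \cite{Ter} singled out the following conditions of this kind. Let $s,c,k\ge 2$ and $a\ge 0$ be integers. An \emph{$(s,c,a,k)$--graph} is a connected graph of maximum degree $k$ and of girth $2s-1$ or $2s$ such that:
\begin{itemize}
\item if $d(x,z)=s$, then $z$ has exactly $c$ neighbors at distance $s-1$ from $x$;
\item if $d(x,z)=s-1$, then $z$ has exactly $a$ neighbors at distance $s-1$ from $x$.
\end{itemize}
Thus the graph is required to look distance-regular up to the first distance at which geodesics are not unique, and nothing is required at larger distances. For $s=2$ one obtains the amply regular graphs of \cite{BCN} in which vertices at distance two have at least two common neighbors. Terwilliger's aim was to bound the diameter of a distance-regular graph in terms of its valency. This problem became known as the Bannai--Ito conjecture and was solved in \cite{BDKM}.

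In \cite{Ter} it is proved that an $(s,c,a,k)$--graph with $a\le c$ is finite, and it is conjectured that \emph{every $(s,c,a,k)$--graph is finite}. Recent progress has come from discrete Ricci curvature. Chen, Hu, Liu, and Zhang \cite{CHLZ} proved the conjecture for $s=2$ and $a\le 6c-9$. Chen \cite{Che} proved it for $s=2$ and $c\ge 8$, and for all $s,c\ge 3$ with $(s,c)\ne(4,3)$. The case $c=2$, which is described in \cite{Che} as apparently the most difficult one, remained open for every $s$. There, the result of \cite{Che} that is uniform in $s$ requires $a=3$ and $k\ge 10^8$. Our main result settles the conjecture for all but finitely many values of $s$.

\begin{theorem}\label{t:main}
Every $(s,c,a,k)$--graph with $s\ge 1000$ is finite.
\end{theorem}

The new case is $c=2$, but the proof treats all $c$ at once and does not use the results of \cite{Che}. The number $1000$ has not been optimized; what matters is that it does not depend on $a$ or $k$. We do not prove the conjecture for small $s$, although the method gives information from $s=60$ on (see Theorem~\ref{t:sixty} in Section~\ref{s:ext}).

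Since the conditions defining an $(s,c,a,k)$--graph are local, they pass to limits and to suitable covers. Hence Theorem~\ref{t:main} has the following two consequences, analogous to the two conclusions of the theorem of Myers.

\begin{corollary}\label{c:diam}
For given parameters with $s\ge 1000$ there are only finitely many $(s,c,a,k)$--graphs up to isomorphism.
\end{corollary}

\begin{corollary}\label{c:pi1}
Let $G$ be an $(s,c,a,k)$--graph with $s\ge 1000$. Then the complex obtained from $G$ by attaching a $2$--cell along every cycle of length at most $2s$ has finite fundamental group.
\end{corollary}

Instead of a curvature inequality at each vertex, we use inequalities summed over the whole graph. Suppose that $G$ is an infinite example. The cycles of length $2s$ show that a positive approximate eigenfunction at the top of the spectrum is weakly correlated on certain pairs of vertices. The cycles of length $2s-1$ show that it is strongly correlated on the same pairs, unless the spectral radius is small compared with $k$. An entropy inequality then shows that the spectral radius is not small.

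Several ingredients are borrowed. Applying convexity to the four corners of a pair of commuting moves is the discrete Bochner method of Caputo, Dai Pra, and Posta \cite{CDP}. Cutting paths of length $s$ into two nearly equal parts is used by Chen \cite{Che}. Weighting a path by the values of a Perron eigenfunction at its ends goes back to Parry \cite{Par}. Section~\ref{s:lower} is in the spirit of the entropy theory of random walks \cite{KV}, which was combined with discrete curvature by Salez \cite{Sal}.

\medskip
\noindent
{\bf Article's structure.}
Section~\ref{s:prel} collects the facts we need about short cycles, spherical functions, and approximate eigenfunctions. In Section~\ref{s:main} we state the two spectral bounds and deduce Theorem~\ref{t:main} and its corollaries. The bounds are proved in Sections~\ref{s:upper} and~\ref{s:lower}. Section~\ref{s:ext} treats the range $60\le s<1000$.

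\section{Preliminaries}
\label{s:prel}

\subsection{Graphs.}
We use two results of Terwilliger \cite{Ter}, recalled also in \cite{CL,Che}: an $(s,c,a,k)$--graph is regular or bipartite, and it is finite if $a\le c$. Unless stated otherwise, $G=(V,E)$ denotes an \emph{infinite} $(s,c,a,k)$--graph. Then $a>c\ge2$. In particular $G$ is not bipartite, so it is $k$--regular, and $k\ge a+1\ge 4$. We set
\[
p=\lceil s/2\rceil,\qquad q=\lfloor s/2\rfloor .
\]

A \emph{$j$--path} is a non-backtracking walk $(v_0,\dots,v_j)$. For $j\ge1$, every vertex is the origin of $N_j=k(k-1)^{j-1}$ such paths. For a summable function $\Phi$ of $j$--paths we put $\E_j[\Phi]=N_j^{-1}\sum\Phi$, where the sum is over all $j$--paths of $G$. For a function $f$ on $V$ we write $f_i=f(v_i)$. Thus $\E_j[f_i]=\sum_{v\in V}f(v)$. If $\Phi$ depends only on a subpath of length $l$ in a fixed position, then $\E_j[\Phi]=\E_l[\Phi]$.

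An ordered pair of vertices is \emph{near} if their distance is $s-1$, and \emph{far} if it is $s$. By the girth condition, a path of length at most $s-1$ is the only such path between its ends, and the ends of an $s$--path form a near or a far pair. Considering the penultimate vertex, we see that a far pair is joined by exactly $c$, and a near pair by exactly $a$ paths of length $s$. The latter will be called the \emph{long paths} of the near pair. Two distinct paths of length at most $s$ with the same ends form a cycle. Indeed, if they had a common interior vertex, then they would agree both before and after it.

An \emph{odd cycle} will always mean a labeled cycle $(v_0,\dots,v_{2s-2})$ of length $2s-1$. It is the same thing as a near pair $(x,z)=(v_0,v_s)$ together with one of its long paths. We write $u=v_q$ and $u'=v_p$. For a summable function $\Phi$ of odd cycles we put $\E[\Phi]=(aN_{s-1})^{-1}\sum\Phi$.

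\begin{lemma}\label{l:odd}
If $\Phi$ depends only on an arc of length $l\le s-1$ in a fixed position on the odd cycle, then $\E[\Phi]=\E_l[\Phi]$.
\end{lemma}

\begin{proof}
Every $(s-1)$--path occurs as the arc $(v_s,\dots,v_{2s-2},v_0)$ of exactly $a$ odd cycles. Cyclic shifts of the labels permute the odd cycles, so the same is true in every other position.
\end{proof}

For each near pair $(x,z)$ we number its long paths by $1,\dots,a$, and we let $u_i$ and $u_i'$ be the vertices of the $i$th path at distance $q$ and $p$ from $x$. We put
\[
\EE[\Phi]=\frac1{a(a-1)N_{s-1}}\sum_{(x,z)\text{ near}}\ \sum_{i\ne j}\Phi(x,z,i,j).
\]
A bar denotes the mean over the $a$ long paths of a fixed near pair. For real numbers $b_1,\dots,b_a$ we have
\begin{equation}\label{e:offdiag}
\frac1{a(a-1)}\sum_{i\ne j}b_ib_j
=\overline{b^2}-\frac a{a-1}\,\overline{(b-\overline b)^2}
=\frac a{a-1}\Bigl(\overline b^{\,2}-\frac1a\,\overline{b^2}\Bigr).
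\end{equation}
If all $b_i$ are nonnegative, this is at least $\overline b^{\,2}-\overline{b^2}/a$.

An \emph{even cycle} is a labeled cycle $C=(v_0,\dots,v_{2s-1})$ of length $2s$. Its \emph{corners} are
\[
x=v_0,\qquad u=v_q,\qquad z=v_s,\qquad u'=v_{s+q}.
\]
It is the same thing as an ordered pair of distinct $s$--paths from $x$ to $z$. The corner $u$ lies on the first path at distance $q$ from $x$, and $u'$ lies on the second path at distance $p$ from $x$. The \emph{weight} of $C$ is $\omega_C=1/(c-1)$ if $(x,z)$ is far, and $\omega_C=1/(a-1)$ if $(x,z)$ is near. With these weights, every $s$--path is counted exactly once as a first path and exactly once as a second path.

\subsection{Spherical functions.}
The material of this subsection is standard, cf.\ \cite{FN}. Let $A$ be the adjacency operator of $G$. Define polynomials in $t$ by $\alpha_0=0$, $\alpha_1=1$, $\alpha_{j+1}=t\alpha_j-(k-1)\alpha_{j-1}$, and
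\begin{equation}\label{e:phi}
\ph_j(t)=\frac{\alpha_{j+1}(t)-\frac tk\,\alpha_j(t)}{(k-1)^j}\qquad(j\ge0).
\end{equation}
If $Af=tf$ and $l\ge1$, then by induction on $j$ the mean of $f_{l+j}$ over the extensions of a path $(v_0,\dots,v_l)$ by $j$ steps equals
\begin{equation}\label{e:rule}
\frac{\alpha_{j+1}(t)f_l-\alpha_j(t)f_{l-1}}{(k-1)^j}.
\end{equation}
Moreover $\ph_0=1$, $\ph_1=t/k$, and $t\ph_j=\ph_{j-1}+(k-1)\ph_{j+1}$ for $j\ge1$. Hence $\ph_j(A)$ averages a function over the ends of the $j$--paths starting at a vertex, and
\begin{equation}\label{e:corr}
\E_j[f_0f_j]=\langle f,\ph_j(A)f\rangle\qquad\text{for } f\in\ell^2(V).
\end{equation}

\begin{lemma}\label{l:sph}
Let $2\sqrt{k-1}\le t\le k$ and $r_j=\ph_j(t)/\ph_{j-1}(t)$. Then:
\begin{enumerate}[(i)]
\item $\alpha_j(t)\ge0$ for all $j$, and $1\ge r_1\ge r_2\ge\dots>0$;
\item $\ph_j(t)\le (j+1)\,r_l^{\,j}$ for all $j,l\ge1$;
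\item $|\ph_j(t')|\le\ph_j(t)$ whenever $-t\le t'\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $t=\theta+\theta'$ with $\theta\theta'=k-1$ and $0<\theta'\le\theta\le k-1$. Then $\alpha_{j+1}=\sum_{i=0}^j\theta^{j-i}\theta'^{\,i}$, which lies between $0$ and $(j+1)\theta^j$. The ratio $r_{j+1}$ is the image of $r_j$ under the increasing map $r\mapsto(t-1/r)/(k-1)$, which fixes $\theta/(k-1)$. Since $\theta/(k-1)\le r_1=t/k\le 1$ and $r_2\le r_1$, the sequence $r_j$ is non-increasing and bounded below by $\theta/(k-1)$. This gives (i), and (ii) follows from \eqref{e:phi}.

For $j\ge1$ we have $\alpha_{j+1}=\theta^j+\theta'^{\,j}+(k-1)\alpha_{j-1}$ and $N_j\ph_j=\alpha_{j+1}-\alpha_{j-1}$. So the polynomial $\ph_j$ is a nonnegative combination of the polynomials $\theta^i+\theta'^{\,i}$, which are positive multiples of Chebyshev polynomials in $t/(2\sqrt{k-1})$. Each of these satisfies (iii).
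\end{proof}

Let $\lambda$ be the norm of $A$ on $\ell^2(V)$. It belongs to the spectrum of $A$, it is the supremum of $\langle g,Ag\rangle$ over nonnegative unit vectors $g$, and $2\sqrt{k-1}\le\lambda\le k$; see \cite{MW}. When no argument is displayed, $\ph_j$ and $\alpha_j$ are evaluated at $\lambda$. By Lemma~\ref{l:sph}(iii),
\begin{equation}\label{e:norm}
\|\ph_j(A)\|=\ph_j .
\end{equation}
We measure the size of $\lambda$ by the number
\[
\xi=\ph_p/\ph_{p-1}\in(0,1].
\]
By Lemma~\ref{l:sph}(i) we have $\ph_j\ge\xi^j$ for $j\le p$, and
\begin{equation}\label{e:xi}
\ph_q\ge\xi\ph_{q-1},\qquad \ph_p\ge\xi^2\ph_{q-1},\qquad \ph_{s-1}\le\xi^q\ph_{q-1}.
\end{equation}

\subsection{Approximate eigenfunctions.}

\begin{lemma}\label{l:approx}
There are sequences of positive functions $h^{(n)}$ and $w^{(n)}$ on $V$, whose values at adjacent vertices differ by a factor of at most $k+1$, such that
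\[
\|h^{(n)}\|_2=1,\quad \|(A-\lambda)h^{(n)}\|_2\to0,\qquad
\|w^{(n)}\|_1=1,\quad \|(A-k)w^{(n)}\|_1\to0 .
\]
\end{lemma}

\begin{proof}
Choose a unit vector $g\ge0$ with $\langle g,Ag\rangle\ge\lambda-1/n$, and let $h=(\lambda+1/n-A)^{-1}g$. The Neumann series shows that $h>0$, and the inequality $Ah\le(\lambda+1/n)h$ bounds the ratios. By the spectral theorem and Jensen's inequality, $\|h\|_2\ge\langle g,h\rangle\ge n/2$. Since $(\lambda-A)h=g-h/n$, we may take $h^{(n)}=h/\|h\|_2$. Similarly, for a vertex $o$, the function $w=(k+1/n-A)^{-1}\delta_o$ is positive and has bounded ratios. It satisfies $\|w\|_1=n$ and $\|(A-k)w\|_1\le2$, so we may take $w^{(n)}=w/n$.
\end{proof}

\noindent
{\bf Convention:} We suppress the index $n$. The symbols $\approx$, $\lesssim$, $\gtrsim$ mean $=$, $\le$, $\ge$ up to an \emph{additive} error which tends to $0$ as $n\to\infty$, the graph $G$ being fixed. No multiplicative constants are hidden in this notation.

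\medskip

For an arbitrary function $f$, the error in \eqref{e:rule} is at most a constant times the sum of $|(A-t)f|$ over the ball of radius $j$ about $v_l$. By the Cauchy--Schwarz inequality we may therefore use \eqref{e:rule} for $f=h$ and $t=\lambda$ inside a sum over paths, up to $\approx$, provided that the remaining factor is bounded by a constant times $h_l$. We may use it for $f=w$ and $t=k$ provided that the remaining factor is bounded. In all applications below these provisos, and the absolute convergence of the sums, follow from the bound on ratios in Lemma~\ref{l:approx}.

\section{Proof of Theorem \ref{t:main}}
\label{s:main}

Theorem~\ref{t:main} follows from the next two results. The first one bounds the spectral radius from above, and the second one from below.

\begin{theorem}\label{t:upper}
If $G$ is an infinite $(s,c,a,k)$--graph with $s\ge1000$, then $\xi<0.94$ and $a<8\xi^{-4}$.
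\end{theorem}

\begin{theorem}\label{t:lower}
If $G$ is an infinite $(s,c,a,k)$--graph, then $a^7\ph_q>1/100$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $G$ is infinite and $s\ge1000$, so that $q\ge500$. By Theorem~\ref{t:upper} and Lemma~\ref{l:sph}(ii),
\[
a^7\ph_q\le 8^7(q+1)\,\xi^{q-28}\le 8^7\cdot501\cdot0.94^{472}<10^{-3}.
\]
This contradicts Theorem~\ref{t:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:diam}]
Otherwise there are such graphs of unbounded diameter. Choose a root in each of them, and pass to a subsequence along which the rooted ball of every fixed radius stabilizes. The limit graph is connected and infinite, has girth at least $2s-1$, and satisfies the conditions on $c$ and $a$. Since $c\ge2$, it contains a cycle of length $2s$. So it is an infinite $(s,c,a,k')$--graph for some $k'\le k$, contrary to Theorem~\ref{t:main}.
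\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:pi1}]
Let $\widetilde G$ be the $1$--skeleton of the universal cover of the complex. Two distinct paths of length at most $s$ in $G$ with the same ends bound a $2$--cell. Hence two paths of length at most $s$ in $\widetilde G$ with a common origin have the same end if and only if their projections do. Therefore $\widetilde G$ is an $(s,c,a,k)$--graph, and it is finite by Theorem~\ref{t:main}.
\end{proof}

\section{Proof of Theorem \ref{t:upper}}
\label{s:upper}

Until Subsection~\ref{s:end} we assume only that $s\ge60$. For a real function $f\in\ell^2(V)$ let
\[
\Gamma(f)=\EE\bigl[f(u_i)f(u_j')\bigr].
\]
This is the correlation of $f$ between the middles of two different long paths of a near pair. We bound $\Gamma(h)$ from above using even cycles, and from below using odd cycles.

\subsection{Even cycles.}

\begin{lemma}\label{l:rot}
Let $\kappa=\dfrac{a(a-c)}{(c-1)(k-1)}>0$. For every real $f\in\ell^2(V)$,
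\[
\frac1{N_s}\sum_C\omega_C\bigl(f(x)f(z)-f(u)f(u')\bigr)=\kappa\bigl(\Gamma(f)-\E_{s-1}[f_0f_{s-1}]\bigr),
\]
where the sum is over all even cycles.
\end{lemma}

\begin{proof}
Shifting the labels by $q$ permutes the even cycles and replaces $(x,z)$ by $(u,u')$. So the sum of $f(x)f(z)-f(u)f(u')$ without weights is zero, and we may replace $\omega_C$ by $\omega_C-1/(c-1)$. Then only the cycles with $(x,z)$ near remain, and the sum becomes
\[
\Bigl(\frac1{c-1}-\frac1{a-1}\Bigr)a(a-1)N_{s-1}\bigl(\Gamma(f)-\E_{s-1}[f_0f_{s-1}]\bigr).\qedhere
\]
\end{proof}

\begin{proposition}\label{p:upper}
We have $\Gamma(h)\lesssim\ph_{s-1}$. In particular, $\Gamma(h)\lesssim\xi^q\ph_{q-1}$.
\end{proposition}

\begin{proof}
Reversal of paths gives
\begin{equation}\label{e:rev}
\E_j\Bigl[h_0h_j\log\frac{h_0}{h_j}\Bigr]=0,\qquad
\E_1\Bigl[h_0^2\log\frac{h_0}{h_1}\Bigr]=\frac12\,\E_1\Bigl[(h_0^2-h_1^2)\log\frac{h_0}{h_1}\Bigr]\ge0 .
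\end{equation}
We average by \eqref{e:rule}, first over $v_{q+1},\dots,v_s$ and then over $v_0,\dots,v_{q-2}$, and we drop the terms which vanish by \eqref{e:rev}. This gives
\begin{align*}
\E_s\Bigl[h_0h_s\log\frac{h_0}{h_q}\Bigr]
&\approx-\frac{\alpha_p}{(k-1)^p}\,\E_q\Bigl[h_0h_{q-1}\log\frac{h_0}{h_q}\Bigr]\\
&=-\frac{\alpha_p}{(k-1)^p}\,\E_q\Bigl[h_0h_{q-1}\log\frac{h_{q-1}}{h_q}\Bigr]\\
&\approx-\frac{\alpha_p\alpha_q}{(k-1)^{s-1}}\,\E_1\Bigl[h_0^2\log\frac{h_0}{h_1}\Bigr]\le0 .
\end{align*}
By reversal, $\E_s[h_0h_s\log(h_s/h_p)]\lesssim0$ as well. We add these two inequalities and use $b\log(b/b')\ge b-b'$:
\begin{align*}
0&\gtrsim\frac1{N_s}\sum_C\omega_C\,h(x)h(z)\log\frac{h(x)h(z)}{h(u)h(u')}\\
&\ge\frac1{N_s}\sum_C\omega_C\bigl(h(x)h(z)-h(u)h(u')\bigr).
\end{align*}
The assertions now follow from Lemma~\ref{l:rot}, \eqref{e:corr}, and \eqref{e:xi}.
\end{proof}

\subsection{Odd cycles: an additive estimate.}

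\begin{lemma}\label{l:add}
Let $t\in[2\sqrt{k-1},k]$ satisfy $\ph_p(t)\ge0.9$. Let $f=f^{(n)}$ be a sequence of real unit vectors with $\|(A-t)f\|_2\to0$. Then
\[
\Gamma(f)\gtrsim\ph_{s-1}(t)+\tfrac1{20}\bigl(1-\ph_p(t)\bigr).
\]
\end{lemma}

\begin{proof}
Put $e_j=1-\ph_j(t)$. On an odd cycle let
\[
b=\frac{f(u)+f(u')}2,\qquad d=\frac{f(u)-f(u')}2,\qquad M=\frac{f(x)+f(z)}2 .
\]
Let $D=e_{p-q}/2\le e_1/2$. By Lemma~\ref{l:odd} and \eqref{e:corr},
\[
\E[d^2]\approx D,\qquad \E[b^2]\approx1-D,\qquad \E[(b-M)^2]\approx e_p+e_q-\tfrac12e_{s-1}-D .
\]
We have $\Gamma(f)=\EE[b_ib_j-d_id_j]$ and $\EE[d_id_j]\le\E[d^2]$. Since $M$ depends only on the near pair, $\overline{(b-\overline b)^2}\le\overline{(b-M)^2}$. As $a\ge3$, it follows from \eqref{e:offdiag} that
\[
\Gamma(f)\gtrsim 1-2D-\tfrac32\bigl(e_p+e_q-\tfrac12e_{s-1}-D\bigr)
\ge\ph_{s-1}(t)+\tfrac74e_{s-1}-3e_p-\tfrac14e_1 .
\]
By Lemma~\ref{l:sph}(i), $\ph_j(t)^{1/j}$ is non-increasing. Since $(s-1)/p\ge1.93$ and $e_1\le e_p\le0.1$, we obtain
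\[
e_{s-1}\ge1-(1-e_p)^{1.93}\ge1.83\,e_p,\qquad e_p\ge1-(1-e_1)^3\ge2e_1 .
\]
It remains to note that $\frac74\cdot1.83-3-\frac18>\frac1{20}$.
\end{proof}

\begin{proposition}\label{p:gap}
We have $\ph_p<0.9$, and hence $\xi^p<0.9$.
\end{proposition}

\begin{proof}
We first show that $\lambda<k$. Since $G$ is connected and infinite, $k$ is not an eigenvalue of $A$ on $\ell^2(V)$. So if $\lambda=k$, then the spectrum contains points $t<k$ arbitrarily close to $k$. For such $t$ choose $f$ as in Lemma~\ref{l:add}. Expanding the square and using Lemma~\ref{l:rot}, we get
\begin{align*}
0&\le\frac1{N_s}\sum_C\omega_C\bigl(f(x)+f(z)-f(u)-f(u')\bigr)^2\\
&\approx4\bigl(1-\ph_p(t)-\ph_q(t)+\ph_s(t)\bigr)-2\kappa\bigl(\Gamma(f)-\ph_{s-1}(t)\bigr).
\end{align*}
By Lemma~\ref{l:sph}(i), $\ph_s(t)\le\ph_p(t)\ph_q(t)$, so the first term is at most $4(1-\ph_p(t))^2$. Hence Lemma~\ref{l:add} gives $\kappa(1-\ph_p(t))\le40(1-\ph_p(t))^2$. This fails for $t$ close to $k$, because $1-\ph_p(t)$ is positive and tends to $0$.

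Thus $\lambda<k$ and $\ph_p<1$. If $\ph_p\ge0.9$, then Lemma~\ref{l:add} with $f=h$ contradicts Proposition~\ref{p:upper}.
\end{proof}

\subsection{Odd cycles: multiplicative estimates.}
On an odd cycle let $m=v_{s+q-1}$. This is the vertex of the geodesic between $x$ and $z$ at distance $p$ from $x$ and $q-1$ from $z$. Put
\[
X=h(x),\qquad U=h(u),\qquad U'=h(u'),\qquad T=\frac{h(x)h(z)}{h(m)} .
\]
Note that $X$ and $T$ depend only on the near pair. The next lemma is the main point of the proof. It says that $T$ predicts both $U$ and $U'$, with an error which corresponds to at most two steps, however large $s$ may be.

\begin{lemma}\label{l:moments}
We have $\E[XU]\approx\ph_q$ and $\E[XU']\approx\ph_p$. Moreover,
\[
\E[XT]\lesssim\ph_{q-1},\qquad \E[XU^2/T]\lesssim\ph_{q-1},\qquad \E[XU'^2/T]\lesssim\ph_{q-1}.
\]
\end{lemma}

\begin{proof}
The first two assertions follow from Lemma~\ref{l:odd} and \eqref{e:corr}. Next,
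\[
XT=h(x)^2\,\frac{h(z)}{h(m)},\qquad \frac{XU^2}T=h(u)^2\,\frac{h(m)}{h(z)},\qquad \frac{XU'^2}T=h(u')^2\,\frac{h(m)}{h(z)} .
\]
Each of these expressions has the form $h_0^2h_{l+q-1}/h_l$, with $l\in\{p,q\}$, along an arc of length $l+q-1\le s-1$. By Lemma~\ref{l:odd} it suffices to show that
\[
\E_{l+j}[h_0^2h_{l+j}/h_l]\lesssim\ph_j\qquad\text{for all } l,j\ge1 .
\]
Let $B_l=\E_l[h_0^2h_{l-1}/h_l]$ and $B_l'=\E_l[h_0^2h_l/h_{l-1}]$. Then $B_l+B'_l\ge2$. Also $B_1'\approx\lambda/k\le1$, and $B'_{l+1}\approx(\lambda-B_l)/(k-1)$ by \eqref{e:rule}. By induction, $B_l'\lesssim1\lesssim B_l$ for every $l$. Hence, by \eqref{e:rule} and \eqref{e:phi},
\[
\E_{l+j}\Bigl[\frac{h_0^2h_{l+j}}{h_l}\Bigr]\approx\frac{\alpha_{j+1}-\alpha_jB_l}{(k-1)^j}\lesssim\frac{\alpha_{j+1}-\alpha_j}{(k-1)^j}\le\ph_j.\qedhere
\]
\end{proof}

We derive two lower bounds for $\Gamma(h)=\EE[U_iU'_j]$. The first is useful when $\xi$ is close to $1$, and the second when $a$ is large.

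\begin{lemma}\label{l:close}
We have $\Gamma(h)\gtrsim\bigl(\xi^2-3.5\sqrt{1-\xi}\bigr)\ph_{q-1}$.
\end{lemma}

\begin{proof}
For two long paths of a near pair,
\[
U_iU_j'\ge\min(U_i,2X)\,U'_j\ge\min(U_i,2X)\,U_i-X(U_i-U_j')-X|U_i-U_j'| .
\]
For all positive $U$ and $X$ we have $\min(U,2X)U+\min(X,2U)X\ge2XU$. By Lemma~\ref{l:odd} and reversal of $q$--paths, this yields $\E[\min(U,2X)U]\ge\E[XU]$. Consequently,
\[
\Gamma(h)\ge\E[XU']-\E\bigl[X|U-T|\bigr]-\E\bigl[X|U'-T|\bigr].
\]
By the Cauchy--Schwarz inequality, Lemma~\ref{l:moments}, and \eqref{e:xi},
\begin{align*}
\E\bigl[X|U-T|\bigr]^2&\le\E[XT]\;\E\bigl[X(U-T)^2/T\bigr]\\
&\lesssim2\ph_{q-1}(\ph_{q-1}-\ph_q)\le2(1-\xi)\ph_{q-1}^2 .
\end{align*}
In the same way, $\E[X|U'-T|]^2\lesssim2(1-\xi^2)\ph_{q-1}^2\le4(1-\xi)\ph_{q-1}^2$. Since $\E[XU']\gtrsim\xi^2\ph_{q-1}$ and $\sqrt2+2<3.5$, the lemma follows.
\end{proof}

\begin{lemma}\label{l:large}
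If $a\ge8\xi^{-4}$, then $\Gamma(h)\gtrsim\xi^8\ph_{q-1}/12000$.
\end{lemma}

\begin{proof}
Let $K=24\xi^{-2}$. Call an odd cycle \emph{good} if
\[
U'\ge X,\qquad U'\le KT,\qquad U'\le KU .
\]
Put $Z=U'$ on good cycles and $Z=0$ on the others. We claim that
\begin{equation}\label{e:good}
\E[XZ]\gtrsim\tfrac5{12}\,\ph_p .
\end{equation}
We bound the contribution to $\E[XU']\approx\ph_p$ of the cycles violating each condition. By reversal of $p$--paths, the cycles with $U'<X$ contribute at most one half. The cycles with $U'>KT$ contribute at most
\[
\E[XU'^2/T]/K\lesssim\ph_{q-1}/K\le\ph_p/24 .
\]
Cycles with $U'>KU$ exist only if $p=q+1$. In that case, averaging over $v_0,\dots,v_{q-1}$ by \eqref{e:rule} replaces $XU'$ by
\begin{equation}\label{e:edge}
(k-1)^{-q}\bigl(\alpha_{q+1}UU'-\alpha_qU'^2\bigr),
\end{equation}
which is a function of the directed edge $(u,u')$. If $U'>KU$, this function does not decrease when the edge is reversed. Therefore
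\[
\E\bigl[XU'\,\mathbf 1_{U'>KU}\bigr]\lesssim\E\bigl[XU'\,\mathbf 1_{U>KU'}\bigr]\le\E[XU]/K\lesssim\ph_p/24 .
\]
This proves \eqref{e:good}.

If the $i$th long path of a near pair gives a good cycle, then $U_i\ge Z_i/K$ and $X\le KT$. Hence $U_iU_j'\ge K^{-2}Z_iZ_jX/T$ for all $i\ne j$. By \eqref{e:offdiag} and the Cauchy--Schwarz inequality,
\[
K^2\,\Gamma(h)\ge\E\bigl[\overline Z^{\,2}X/T\bigr]-\frac1a\,\E\bigl[Z^2X/T\bigr]
\ge\frac{\E[XZ]^2}{\E[XT]}-\frac1a\,\E\bigl[XU'^2/T\bigr].
\]
By \eqref{e:good}, Lemma~\ref{l:moments}, and \eqref{e:xi}, we get $K^2\,\Gamma(h)\gtrsim\bigl(\frac{25}{144}-\frac18\bigr)\xi^4\ph_{q-1}$. Since $7/(144\cdot24^2)>1/12000$, the lemma follows.
\end{proof}

\subsection{End of the proof.}
\label{s:end}
Now let $s\ge1000$, so that $q\ge500$. We exclude the two ways in which Theorem~\ref{t:upper} could fail.

\medskip\noindent
{\bf Case 1:} $\xi\ge0.94$.
\medskip

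By Proposition~\ref{p:upper} and Lemma~\ref{l:close}, we have $\xi^2-3.5\sqrt{1-\xi}\le\xi^q$. On the other hand, $\xi^q\le e^{-500(1-\xi)}$, and $\xi^q<0.9/\xi$ by Proposition~\ref{p:gap}. Using the last bound in the first row below, and the exponential bound in the other rows, we obtain:
\[
\begin{array}{c|c|c}
1-\xi & \xi^2-3.5\sqrt{1-\xi} & \xi^q\\ \hline
{}[0,\ 1/2000] & \ge0.92 & \le0.91\\
{}[1/2000,\ 1/400] & \ge0.82 & \le0.78\\
{}[1/400,\ 1/40] & \ge0.39 & \le0.29\\
{}[1/40,\ 0.06] & \ge0.02 & \le0.01
\end{array}
\]
Each row gives a contradiction.

\medskip\noindent
{\bf Case 2:} $\xi<0.94$ and $a\ge8\xi^{-4}$.
\medskip

By Proposition~\ref{p:upper} and Lemma~\ref{l:large}, we have $1/12000\le\xi^{q-8}\le0.94^{492}$, which is false. This completes the proof of Theorem~\ref{t:upper}.

\section{Proof of Theorem \ref{t:lower}}
\label{s:lower}

In this section $s\ge2$ is arbitrary, and we work with the almost harmonic functions $w$ of Lemma~\ref{l:approx}. For an even cycle $C$ put
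\[
\sigma_C=\frac{w(u)w(u')}{w(x)} .
\]
Let $\Sigma$ be the sum of $\sigma_C$ over the even cycles for which $(x,z)$ is near and $(u,u')$ is far. For a near pair put $W_i=w(u_i')$, and let
\[
\Lambda=\sum_{(x,z)\text{ near}}\ \sum_{i\ne j}\sqrt{W_iW_j}.
\]
The theorem is a consequence of the following two estimates.

\begin{proposition}\label{p:entropy}
We have $a\Lambda\gtrsim\frac12N_{s-1}+\frac1{2a}\Sigma$.
\end{proposition}

\begin{proposition}\label{p:pairs}
We have $a\Lambda\lesssim\frac1{2a}\Sigma+2a^3\bigl(\ph_{s-1}+\sqrt{2a\ph_q}\bigr)N_{s-1}$.
\end{proposition}

Indeed, together they give $\frac12\le2a^3\ph_q+2\sqrt{2a^7\ph_q}$, and the right side is less than $0.31$ if $a^7\ph_q\le1/100$. It remains to prove the two propositions.

\subsection{The entropy inequality.}

\begin{lemma}\label{l:harm}
We have $\E_s\Bigl[w_s\log\dfrac{w_0w_s}{w_qw_p}\Bigr]\lesssim0$ and $\E_s\Bigl[\dfrac{w_0w_s}{w_q}\Bigr]\lesssim1$.
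\end{lemma}

\begin{proof}
For $t=k$ the expression \eqref{e:rule} equals $f_l+\beta_j(f_l-f_{l-1})$, where $\beta_j=\sum_{i=1}^j(k-1)^{-i}$. Let
\[
J=\E_1\Bigl[w_1\log\frac{w_1}{w_0}\Bigr]=\frac12\,\E_1\Bigl[(w_1-w_0)\log\frac{w_1}{w_0}\Bigr]\ge0 .
\]
Then $\E_s[w_s\log(w_l/w_{l-1})]\approx(1+2\beta_{s-l})J$ for $1\le l\le s$, and the right side is non-increasing in $l$. The first expression in the lemma is the sum of the last $q$ of these terms minus the sum of the first $q$. This proves the first inequality.

For the second, let $\delta=w_{q+1}-w_q$ and average on both sides of the edge $(v_q,v_{q+1})$. Since $\E_s[\delta]=0$, we get
\begin{align*}
\E_s\Bigl[\frac{w_0w_s}{w_q}\Bigr]
&\approx\E_s\Bigl[\frac{(w_q-\beta_q\delta)\bigl(w_q+(1+\beta_{p-1})\delta\bigr)}{w_q}\Bigr]\\
&=1-\beta_q(1+\beta_{p-1})\,\E_s\Bigl[\frac{\delta^2}{w_q}\Bigr]\le1.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:entropy}]
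Call the $s$--path from $u$ through $x$ to $u'$ the \emph{base} of the even cycle $C$. The number $\sigma_C$ depends only on the base. By Lemma~\ref{l:harm}, its sum over all $s$--paths is $\lesssim N_s$.

For a near pair let $S=W_1+\dots+W_a$. If the corners $(u,u')$ of $C$ form a near pair, then $z$ lies on one of its long paths at distance $p$ from $u$. So $w(z)$ is one of the terms of $S(u,u')$. Let $\gamma=\sqrt{(a-1)/(c-1)}>1$, and define
\[
\eta_C=\begin{cases}
1/(c-1)&\text{if $(u,u')$ is far and $(x,z)$ is far,}\\
1/(\gamma(c-1))&\text{if $(u,u')$ is far and $(x,z)$ is near,}\\
w(z)/S(u,u')&\text{if $(u,u')$ is near.}
\end{cases}
\]
The even cycles with a given base correspond to the other $s$--paths from $u$ to $u'$. So the sum of $\eta_C$ over them is at most $1$, and each cycle of the second kind lowers this bound by $(1-1/\gamma)/(c-1)$. Since $1-1/\gamma\ge\frac12(1-1/\gamma^2)\ge\frac1{2a}$, we obtain
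\begin{equation}\label{e:budget}
\sum_C\eta_C\sigma_C\lesssim N_s-\frac{\Sigma}{2a(c-1)} .
\end{equation}
Apply $b\log(b/b')\ge b-b'$ with $b=\omega_Cw(z)$ and $b'=\eta_C\sigma_C$. Together with Lemma~\ref{l:harm}, \eqref{e:budget}, and $\sum_C\omega_Cw(z)=N_s$, this gives
\begin{equation}\label{e:logsum}
0\gtrsim\sum_C\omega_Cw(z)\log\frac{w(z)}{\sigma_C}
\gtrsim\sum_C\omega_Cw(z)\log\frac{\eta_C}{\omega_C}+\frac{\Sigma}{2a(c-1)} .
\end{equation}
Since $c-1\ge1$ and $a-1\ge\gamma$, in all cases we have
\[
\log\frac{\eta_C}{\omega_C}\ge\mathbf 1_{(x,z)\text{ near}}\,\log\gamma-\mathbf 1_{(u,u')\text{ near}}\,\log\frac{S(u,u')}{w(z)} .
\]
The first term contributes $aN_{s-1}\log\gamma$ to the right side of \eqref{e:logsum}. This is at least $N_{s-1}/2$, because $2\log\gamma\ge1-1/\gamma^2\ge1/a$. For the second term we use $\omega_C\le1/(c-1)$ and group the cycles according to the near pair $(u,u')$. Its contribution is at least
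\[
-\frac{a-1}{c-1}\sum_{\text{near pairs}}\ \sum_iW_i\log\frac S{W_i}\ \ge\ -\frac{a\Lambda}{c-1}.
\]
Here we used $\log(1+r)\le\sqrt r$, which gives
\[
W_i\log\frac{S}{W_i}\le\sqrt{W_i(S-W_i)}\le\sum_{j\ne i}\sqrt{W_iW_j}.
\]
Multiplying \eqref{e:logsum} by $c-1\ge1$, we obtain the proposition.
\end{proof}

\subsection{Pairs of long paths.}

\begin{proof}[Proof of Proposition~\ref{p:pairs}]
Applying \eqref{e:corr} and \eqref{e:norm} to the unit vector $\sqrt w$, we have
\begin{equation}\label{e:hell}
\E_j[\sqrt{w_0w_j}]\le\ph_j .
\end{equation}
For a near pair $(x,z)$, call an index $i$ \emph{flat} if $w(u_i)\le2a^2w(x)$. Call an ordered pair $(i,j)$ of distinct indices \emph{crossed} if $(u_i,u_j')$ is near. Every term $\sqrt{W_iW_j}$ of $\Lambda$ falls under one of the following three cases.

\medskip\noindent
{\bf Case 1:} $i$ or $j$ is flat.
\medskip

If $p=q+1$, then by \eqref{e:rule} the mean of $w_p$ over the last step is, up to the usual error, at most $\frac k{k-1}w_q\le\frac43w_q$. So for both parities of $s$, Lemma~\ref{l:odd} and \eqref{e:hell} give
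\[
\E\bigl[w_p\mathbf 1_{w_q\le2a^2w_0}\bigr]\le\sqrt2\,a\,\E_p\Bigl[w_p\sqrt{w_0/w_q}\Bigr]
\lesssim\tfrac43\sqrt2\,a\,\E_q[\sqrt{w_0w_q}]\le2a\ph_q .
\]
Since $\E[w_p]=1$, the Cauchy--Schwarz inequality shows that the sum of the terms in this case is $\lesssim2a^2N_{s-1}\sqrt{2a\ph_q}$.

\medskip\noindent
{\bf Case 2:} $(i,j)$ or $(j,i)$ is crossed.
\medskip

If $(i,j)$ is crossed, then the path from $u_i$ through $z$ to $u_j'$ is a long path of the near pair $(u_i,u_j')$, and so it determines an odd cycle. Each odd cycle arises in this way at most $a-1$ times. On it, $u_i'$ and $u_j'$ have the labels $p-q$ and $s$. For both parities of $s$, these two vertices are the ends of an arc of length $s-1$. By Lemma~\ref{l:odd} and \eqref{e:hell}, the sum of the terms in this case is at most $2a^2N_{s-1}\ph_{s-1}$.

\medskip\noindent
{\bf Case 3:} neither Case 1 nor Case 2 applies.
\medskip

Let $C$ and $C'$ be the even cycles given by the ordered pairs $(i,j)$ and $(j,i)$. Neither pair is crossed, so both cycles are counted in $\Sigma$. Neither index is flat, so $\sigma_C=w(u_i)W_j/w(x)\ge2a^2W_j$, and likewise $\sigma_{C'}\ge2a^2W_i$. Hence
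\[
2\sqrt{W_iW_j}\le W_i+W_j\le\frac{\sigma_C+\sigma_{C'}}{2a^2},
\]
and the sum of the terms in this case is at most $\Sigma/(2a^2)$.

\medskip
Adding the three bounds and multiplying by $a$, we obtain the proposition.
\end{proof}

This completes the proof of Theorem~\ref{t:lower}.

\section{Extension to smaller girth}
\label{s:ext}

The bound $s\ge1000$ is needed in our argument only for small values of $a$. Recall that an infinite example has $c<a$. So the next result leaves open only finitely many triples $(s,c,a)$ with $s\ge60$.

\begin{theorem}\label{t:sixty}
There is an absolute constant $a_0$ such that every $(s,c,a,k)$--graph with $s\ge60$ and $a\ge a_0$ is finite.
\end{theorem}

We need one more lower bound, in the notation of Section~\ref{s:upper}.

\begin{lemma}\label{l:last}
If $s\ge 60$, then $\Gamma(h)\gtrsim\xi^6\ph_{q-1}-1/a$.
\end{lemma}

\begin{proof}
Let $g=\sqrt{UU'}$. Then $\E[g^2]\le1$ and $U_iU_j'+U_jU_i'\ge2g_ig_j$. By \eqref{e:offdiag} and the Cauchy--Schwarz inequality,
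\[
\Gamma(h)\ge\E[\overline g^{\,2}]-\frac1a\ge\frac{\E[g\sqrt{XT}]^2}{\E[XT]}-\frac1a .
\]
Write
\[
g\sqrt{XT}=XU'\cdot\sqrt{U'/X}\cdot\sqrt{U/U'}\cdot\sqrt{T/U'},
\]
and consider the probability measure on odd cycles proportional to $XU'$. The mean of $\log(U'/X)$ is $0$ by \eqref{e:rev}. The mean of $\log(U/U')$ is $0$ if $p=q$, and otherwise it is $\gtrsim0$ by \eqref{e:edge} and \eqref{e:rev}. The mean of $\log(U'/T)$ is $\lesssim\log(\ph_{q-1}/\ph_p)$ by Jensen's inequality and Lemma~\ref{l:moments}. Applying Jensen's inequality again, we get $\E[g\sqrt{XT}]^2\gtrsim\ph_p^3/\ph_{q-1}$. The lemma follows from Lemma~\ref{l:moments} and \eqref{e:xi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sixty}]
Let $G$ be infinite with $s\ge60$. By Theorem~\ref{t:main} we have $30\le q<500$ and $p\le500$. Thus $\xi<0.9^{1/500}$ by Proposition~\ref{p:gap}.

Suppose that $\xi<10^{-6}$. Then $\xi^{q-8}<1/12000$, so Proposition~\ref{p:upper} and Lemma~\ref{l:large} give $a<8\xi^{-4}$. By Lemma~\ref{l:sph}(ii) it follows that $a^7\ph_q\le8^7\cdot500\,\xi^2<1/100$, contrary to Theorem~\ref{t:lower}.

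Hence $10^{-6}\le\xi<0.9^{1/500}$. Proposition~\ref{p:upper} and Lemma~\ref{l:last} now give
\[
\frac1a\ge(\xi^6-\xi^q)\,\ph_{q-1}\ge(1-\xi)\,\xi^{q+5}.
\]
The right side is bounded below by a positive absolute constant, so $a$ is bounded.
\end{proof}

\begin{remark}
All the multiplicative estimates compare $\xi^q$ with a fixed power of $\xi$, so they give nothing when $q$ is very small. In particular, the method does not reach amply regular graphs with $c=2$, for which Terwilliger's conjecture remains open.
\end{remark}

\end{document}
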